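\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mob}{mob}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\title{Subspace Lattices, Differential Torsion, and Unbounded
Milnor--Tjurina Quotients of Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
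\maketitle

\begin{abstract}
Let \(\mu\) and \(\tau\) be the Milnor and Tjurina numbers of a reduced
complex curve singularity. Plane curves satisfy \(\mu<\frac43\tau\),
and smoothable curves satisfy \(\mu\le2\tau\). We prove that in general
\(\mu\) is not bounded by any power of \(\tau\), even for homogeneous
Gorenstein curves. The examples are unions of lines indexed by the
subspaces of \(\mathbb F_q^m\). Their Tjurina number is the smallest
that their embedding dimension allows. For \(m\ge4\) we write down the
semiuniversal deformation, whose base is smooth and whose fibres all
have the same delta invariant and number of branches. Finally, we show
that the bound \(4/3\) fails already for complete intersection curves in
\(\CC^3\), and that a bound valid for all complete intersection curves
must be at least \(\sqrt2\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let \(f\) define an isolated hypersurface singularity, with Jacobian
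ideal \(J_f\), Milnor number \(\mu\), and Tjurina number \(\tau\).
Multiplication by \(f\) on the Milnor algebra has \(\tau\) Jordan
blocks, so \(\mu/\tau\) is their average size. Zhang \cite{Zhang}
proved that one block always has size one, that is,
\(J_f:f\not\subseteq(J_f,f)\), as conjectured in \cite{HNS}. For a
plane curve this statement is equivalent to
\begin{equation}\label{eq:two}
\mu<2\tau.
\end{equation}
Dimca and Greuel \cite{DG} proved \eqref{eq:two} and asked whether in
fact
\begin{equation}\label{eq:DG}
\mu<\tfrac43\,\tau.
\end{equation}
Almir\'on \cite{Almiron} proved \eqref{eq:DG} for all plane curves and
raised the problem of finding the optimal bounds for other
singularities, in particular for complete intersections. Ma and Zuo
\cite{MaZuo} have since found the sharp bound for hypersurfaces of every
dimension.

Both inequalities make sense for a reduced curve in any embedding
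dimension, where they assert that a topologically complicated curve has
many deformations. Any inequality \(\mu\le c\tau\) would also settle the
old question whether a singular reduced curve can be rigid, that is, can
have \(\tau=0\). For smoothable curves, work of Deligne and Greuel
gives \(\mu\le2\tau\) \cite{Deligne,Greuel82}.

Our first main theorem shows that there is no such inequality in
general. Let \(q\) be a prime power, let \(m\ge2\), let \(r\) be the
number of linear subspaces of \(\mathbb F_q^m\), and put
\[
N=1+\frac{q^m-1}{q-1}.
\]
Give \(\CC^N\) a coordinate \(t\) and a coordinate \(y_p\) for each
one-dimensional subspace \(p\subseteq\mathbb F_q^m\). To a subspace
\(F\) attach the line on which \(y_p=t\) for \(p\subseteq F\) and
\(y_p=0\) for \(p\not\subseteq F\). Let \(C_{m,q}\) be the union of
these \(r\) lines.

\begin{theorem}\label{thm:intro-main}
The curve \(C_{m,q}\) is Gorenstein of embedding dimension \(N\), and
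\[
\boxed{\mu=(m-1)r+1,\qquad \tau=\binom N2.}
\]
For \(q=2\) one has \(\mu>\tau^{(\log_2\tau)/16}\). In particular, no
polynomial in \(\tau\) bounds \(\mu\) on the class of homogeneous
reduced Gorenstein curve singularities.
\end{theorem}

Every weighted homogeneous Gorenstein curve of embedding dimension
\(N\) has \(\tau\ge\binom N2\), by Lemma~\ref{lem:euler}. Thus the
curves \(C_{m,q}\) have only those infinitesimal deformations that the
grading forces. We determine all of them.

\begin{theorem}\label{thm:intro-versal}
For \(m\ge4\), the semiuniversal deformation of \(C_{m,q}\) has a smooth
base, namely the space of skew-symmetric \(N\times N\) matrices. Every
fibre has exactly one singular point, with \(r\) smooth branches and
with the same delta invariant as \(C_{m,q}\).
\end{theorem}

These curves are far from being complete intersections, and one might
hope that \eqref{eq:DG} survives for the latter. It does not. Let
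\(\gamma_N\) be the supremum of \(\mu/\tau\) over all reduced complete
intersection curve singularities in \(\CC^N\). By \cite{DG,Almiron},
\(\gamma_2=4/3\).

\begin{theorem}\label{thm:intro-ci}
For \(N\ge3\) and \(0<\epsilon<1/2\),
\[
\boxed{\gamma_N\ge
\frac{12(1+\epsilon)}{6+3(1+\epsilon)^2+5\epsilon^2/(N-2)}.}
\]
In particular, \(\gamma_3\ge63/46>4/3\) and
\(\sup_N\gamma_N\ge\sqrt2\).
\end{theorem}

Two questions are not settled here. We do not produce a rigid reduced
curve; by Lemma~\ref{lem:euler}, a singular weighted homogeneous
Gorenstein curve is never rigid. We also do not determine
\(\sup_N\gamma_N\), which lies between \(\sqrt2\) and \(2\).

Section~\ref{sec:background} recalls earlier work and expresses
\(\tau\) through the torsion of the K\"ahler differentials.
Section~\ref{sec:lattice} describes the coordinate ring of \(C_{m,q}\).
Section~\ref{sec:torsion} computes its differential torsion and proves
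Theorem~\ref{thm:intro-main}. Section~\ref{sec:versal} proves
Theorem~\ref{thm:intro-versal}, and Section~\ref{sec:ci} proves
Theorem~\ref{thm:intro-ci}.

\section{Background}\label{sec:background}

For a plane curve \(f=0\), the Brian\c con--Skoda theorem gives
\(f^2\in J_f\). Hence \((J_f,f)\subseteq J_f:f\), and the colengths of
these two ideals are \(\tau\) and \(\mu-\tau\). Therefore
\[
\dim_\CC\,(J_f:f)/(J_f,f)=2\tau-\mu,
\]
which explains the equivalence with \eqref{eq:two}.

Now let \((C,0)\) be any reduced complex curve singularity, with local
ring \(R\), normalization \(\widetilde R\), and \(r\) branches. Put
\(\delta=\dim_\CC\widetilde R/R\). Following Buchweitz and Greuel
\cite{BG}, the Milnor number is
\[
\mu=2\delta-r+1.
\]
The Tjurina number is the dimension of the space
\(T^1=\Ext^1_R(\Omega_R,R)\) of first-order deformations. The ring
\(R\) is Gorenstein if and only if the conductor
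\(R:\widetilde R\) has colength \(2\delta\) in \(\widetilde R\)
\cite[Chapter~IV]{Serre}. For a graded curve the vertex is the only
singular point, so all these invariants can be computed in the graded
coordinate ring.

A weighted homogeneous isolated complete intersection singularity of
positive dimension has \(\mu=\tau\) \cite{Greuel80}. Every smoothing
component of a reduced curve has dimension at least \(\delta\)
\cite{Deligne,Greuel82}, and so smoothable curves, including all
complete intersections, satisfy \(\mu\le2\delta\le2\tau\).

Nonsmoothable curves were discovered by Mumford \cite{Mumford} and
Pinkham \cite{Pinkham}, through families having too many moduli.
Stevens \cite{Stevens} found nonsmoothable Gorenstein curves among the
cones over self-associated sets of points. The curves \(C_{3,q}\) belong
to that class of cones, but the gap in Theorem~\ref{thm:intro-main}
requires large \(m\). Gao \cite{Gao} has recently disproved Berger's
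conjecture that \(\Omega_R\) has torsion whenever \(R\) is singular.
That phenomenon does not occur for weighted homogeneous curves, as the
forms in the following standard lemma show.

\begin{lemma}\label{lem:euler}
Let \(R\) be a positively graded, reduced Gorenstein \(\CC\)-algebra of
dimension one and embedding dimension \(N\), with \(R_0=\CC\) and
irrelevant ideal \(\mm\). Let \(\iota:\Omega_R\to\mm\) be contraction
with the Euler derivation. Then
\[
\tau=\dim_\CC\ker\iota\ge\binom N2.
\]
\end{lemma}
\begin{proof}
Away from the vertex the curve is smooth and the Euler field does not
vanish, so \(\iota\) is an isomorphism there. Since \(\mm\) is
torsion-free, \(\ker\iota=H^0_\mm(\Omega_R)\). By local duality this
module is dual to \(\Ext^1_R(\Omega_R,R)\).

Choose minimal homogeneous generators \(x_1,\ldots,x_N\), of degrees
\(w_1,\ldots,w_N\). The forms
\(w_ix_i\,dx_j-w_jx_j\,dx_i\), \(i<j\), lie in \(\ker\iota\). Their
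exterior derivatives \((w_i+w_j)\,dx_i\wedge dx_j\) are linearly
independent in \(\Omega^2_R/\mm\Omega^2_R=\bigwedge^2(\mm/\mm^2)\).
\end{proof}

\section{The curve of a subspace lattice}\label{sec:lattice}

Put \(V=\mathbb F_q^m\), and let \(L\) be the set of its subspaces, so
that \(|L|=r\). One-dimensional subspaces will be called points. Consider
the graded rings
\[
\widetilde R=\prod_{F\in L}\CC[t],\qquad K=\widetilde R[t^{-1}],
\]
and let \(e_F\) be their primitive idempotents. For \(U\in L\), define
\[
y_U=t^{\dim U}\sum_{F\supseteq U}e_F.
\]
Then \(y_0=1\), and
\begin{equation}\label{eq:product}
y_Uy_W=t^{\dim(U\cap W)}\,y_{U+W}.
\end{equation}
The incidence matrix of \(L\) is unitriangular, so the elements
\(t^{-\dim U}y_U\) form a \(\CC[t]\)-basis of \(\widetilde R\). Set
\[
R=\bigoplus_{U\in L}\CC[t]\,y_U\subseteq\widetilde R.
\]
By \eqref{eq:product}, this is the subring generated by \(t\) and the
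elements \(y_p\) for the points \(p\). It is therefore the coordinate
ring of \(C_{m,q}\). Its normalization is \(\widetilde R\), and its
embedding dimension is \(\dim R_1=N\).

The ring itself is not new. It is the Rees algebra, for the rank
filtration, of Solomon's M\"obius algebra of \(L\) \cite{Solomon}. The
quotient \(R/tR\) is the graded M\"obius algebra used by Huh and Wang
\cite{HuhWang}, whose Gorenstein property for modular lattices is due to
Maeno and Numata \cite{MaenoNumata}. We check that property directly,
because the conductor will be needed later.

\begin{lemma}\label{lem:gorenstein}
One has \(\delta=mr/2\) and \(R:\widetilde R=t^m\widetilde R\).
Consequently, \(R\) is Gorenstein and \(\mu=(m-1)r+1\).
\end{lemma}
\begin{proof}
Comparison of the two bases gives \(\delta=\sum_{U\in L}\dim U\). There
are as many subspaces of dimension \(i\) as of dimension \(m-i\), so
this sum equals \(mr/2\).

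Let \(\mob\) be the M\"obius function of \(L\). Inversion gives
\begin{equation}\label{eq:idempotent}
e_F=\sum_{U\supseteq F}\mob(F,U)\,t^{-\dim U}y_U.
\end{equation}
If \(F\) has codimension \(k\), then
\(\mob(F,V)=(-1)^kq^{k(k-1)/2}\ne0\)
\cite[Example~3.10.2]{Stanley}. Hence \(t^je_F\in R\) if and only if
\(j\ge m\). The conductor is a homogeneous ideal of \(\widetilde R\), so
it equals \(t^m\widetilde R\). Its colength is \(mr=2\delta\).
\end{proof}

\section{Differential torsion and the Tjurina number}\label{sec:torsion}

In view of Lemma~\ref{lem:euler}, it remains to show that \(\Omega_R\)
has torsion only in degree two. The monomials \(t^iy_U\), \(i\ge0\),
form a \(\CC\)-basis of \(R\), and by \eqref{eq:product} they form a
multiplicative monoid \(M\). As a vector space, \(\Omega_R\) is
generated by the symbols \(u\,dv\) with \(u,v\in M\), subject to
\[
u\,d(vw)=uv\,dw+uw\,dv.
\]
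All three terms of such a relation have the same product \(uvw\).
It follows that
\begin{equation}\label{eq:decomposition}
\Omega_R=\bigoplus_{s\in M}\Omega_s,
\end{equation}
where \(\Omega_s\) is spanned by the forms \(u\,dv\) with \(uv=s\). By
the Leibniz rule we may take \(v\) to be \(t\) or some \(y_p\). For
\(s\ne1\), the map \(\iota\) sends \(\Omega_s\) onto \(\CC s\). We
shall prove that \(\dim\Omega_s\le1\) whenever \(\deg s\ge3\), beginning
with the monomials that are not divisible by \(t\).

\begin{lemma}\label{lem:squarefree}
If \(s=y_W\) and \(\dim W\ge3\), then \(\dim\Omega_s\le1\).
\end{lemma}
\begin{proof}
The space \(\Omega_s\) is spanned by the forms
\(y_U\,dy_{\langle v\rangle}\), where \(U\) is a hyperplane of \(W\) and
\(v\in W\setminus U\). Take a linear functional on \(\Omega_s\), and
denote its value on this form by \(\lambda(U,v)\). It suffices to prove
that \(\lambda\) is constant.

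Write \(W=B\oplus\langle v_1,v_2\rangle\) with \(B\) of codimension two,
and put
\[
v_3=v_1+v_2,\qquad U_i=B+\langle v_i\rangle\quad(i=1,2,3).
\]
For \(b_1,b_2\in B\), the pairs \(v_1+b_1,\ v_2+b_2\) and
\(v_1+b_1,\ v_3+b_1+b_2\) span the same plane. Thus
\[
y_{\langle v_1+b_1\rangle}\,y_{\langle v_2+b_2\rangle}
=y_{\langle v_1+b_1\rangle}\,y_{\langle v_3+b_1+b_2\rangle}.
\]
Differentiate this identity, multiply by \(y_B\), and apply the
functional. After rearranging, we obtain
\begin{equation}\label{eq:cocycle}
\lambda(U_1,v_2+b_2)-\lambda(U_1,v_3+b_1+b_2)
=\lambda(U_3,v_1+b_1)-\lambda(U_2,v_1+b_1).
\end{equation}
The right side does not depend on \(b_2\). The average of the left side
over all \(b_2\) in the finite group \(B\) does not depend on \(b_1\).
Hence both sides of \eqref{eq:cocycle} are independent of \(b_1\) and
\(b_2\). Taking \(b_2=0\), we conclude that
\begin{equation}\label{eq:translation}
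\lambda(U_1,v_3+b)=\lambda(U_1,v_3)\qquad(b\in B).
\end{equation}

Let \(U\) be any hyperplane of \(W\), let \(v\in W\setminus U\), and let
\(b\in U\). Since \(\dim U\ge2\), some hyperplane \(B\) of \(U\)
contains \(b\). Choose \(v_1\in U\setminus B\) and put \(v_2=v-v_1\).
Then \eqref{eq:translation} says that \(\lambda(U,v+b)=\lambda(U,v)\).
Every point of \(W\) outside \(U\) is spanned by such a vector \(v+b\).
Therefore \(\lambda(U,v)=\lambda(U)\) depends only on \(U\).

Equation~\eqref{eq:cocycle} now reads \(\lambda(U_2)=\lambda(U_3)\). Any
two distinct hyperplanes of \(W\) occur as \(U_2\) and \(U_3\): take
\(B\) to be their intersection, choose \(v_i\in U_i\setminus B\) for
\(i=2,3\), and put \(v_1=v_3-v_2\). Thus \(\lambda\) is constant.
\end{proof}

For the remaining monomials we also use the relations \(y_p^2=ty_p\).

\begin{lemma}\label{lem:divisible}
If \(s=t^iy_W\), where \(i\ge1\) and \(i+\dim W\ge3\), then
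\(\dim\Omega_s\le1\).
\end{lemma}
\begin{proof}
The space \(\Omega_s\) is spanned by forms of three kinds:
\[
t^{i-1}y_W\,dt,\qquad
t^{i-1}y_W\,dy_p\quad(p\subseteq W),\qquad
t^iy_U\,dy_p\quad(U\oplus p=W).
\]
For a point \(p\subseteq W\), put \(\theta_p=y_W(dy_p-dt)\).
Differentiating \(y_p^2=ty_p\) gives
\[
2y_p\,dy_p=t\,dy_p+y_p\,dt.
\]
Multiply this first by \(y_W\), and then by \(y_U\) with
\(U\oplus p=W\). The results are
\begin{equation}\label{eq:theta}
t\,\theta_p=0,\qquad t\,y_U\,dy_p=2\theta_p+y_W\,dt.
\end{equation}
Hence \(\Omega_s\) is spanned by \(t^{i-1}y_W\,dt\) and the forms
\(t^{i-1}\theta_p\). This proves the lemma for \(i\ge2\).

If \(i=1\), then \(\dim W\ge2\), and we claim that every \(\theta_p\)
vanishes. Choose a plane in \(W\) containing \(p\), and two further
distinct points \(p',p''\) in that plane. Let \(U\) be a hyperplane of
\(W\) that meets the plane exactly in \(p\). Then
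\(y_Uy_{p'}=y_Uy_{p''}=y_W\) and \(y_Uy_p=ty_U\). Using
\eqref{eq:theta}, we find
\begin{align*}
y_U\,d(y_{p'}y_{p''})&=\theta_{p'}+\theta_{p''}+2y_W\,dt,\\
y_U\,d(y_py_{p''})&=\theta_p+2\theta_{p''}+2y_W\,dt.
\end{align*}
Since \(y_{p'}y_{p''}=y_py_{p''}\), it follows that
\(\theta_{p'}=\theta_p+\theta_{p''}\). Exchanging \(p'\) and \(p''\)
gives \(\theta_{p''}=\theta_p+\theta_{p'}\). The sum of these two
equations is \(2\theta_p=0\).
\end{proof}

The two lemmas determine the torsion completely.

\begin{theorem}\label{thm:torsion}
The torsion submodule of \(\Omega_R\) is concentrated in degree two, and
\[
\boxed{H^0_\mm(\Omega_R)\simeq\textstyle\bigwedge^2R_1.}
\]
\end{theorem}
\begin{proof}
The torsion is \(\ker\iota\). By \eqref{eq:decomposition} and
Lemmas~\ref{lem:squarefree} and~\ref{lem:divisible}, the map \(\iota\)
is injective in degrees at least three. In degree one it is the
isomorphism \(dx\mapsto x\).

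Let \(I_2\subseteq\Sym^2R_1\) be the space of quadrics containing the
curve. The degree-two part of \(\Omega_R\) is \((R_1\otimes R_1)/dI_2\),
and \(d\) identifies \(\Sym^2R_1\) with the symmetric tensors. This
quotient is therefore \(R_2\oplus\bigwedge^2R_1\), and \(\iota\) is the
projection to \(R_2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
Lemma~\ref{lem:gorenstein} gives the Gorenstein property and the value
of \(\mu\). Lemma~\ref{lem:euler} and Theorem~\ref{thm:torsion} give
\(\tau=\binom N2\).

Let \(q=2\). Then \(N=2^m\), so \(\tau<2^{2m-1}\). The graphs of the
linear maps
\(\mathbb F_2^{\lfloor m/2\rfloor}\to\mathbb F_2^{\lceil m/2\rceil}\)
are distinct subspaces, so \(\mu>r\ge2^{(m^2-1)/4}\). Consequently,
\[
\log_2\mu>\frac{m^2-1}4\ge\frac{(2m-1)^2}{16}
>\frac{(\log_2\tau)^2}{16}.
\]
Finally, \(\tau\) tends to infinity with \(m\).
\end{proof}

\begin{remark}\label{rem:table}
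The first values for \(q=2\) are as follows.
\[
\begin{array}{c|rrrrr}
m&2&3&4&5&6\\ \hline
N&4&8&16&32&64\\
r&5&16&67&374&2825\\
\mu&6&33&202&1497&14126\\
\tau&6&28&120&496&2016
\end{array}
\]
Thus \(C_{4,2}\) violates \eqref{eq:DG}, and \(C_{5,2}\) violates
\eqref{eq:two}. Both lemmas above use that a plane contains at least
three points. For the Boolean lattice, where this fails, the same
construction gives the complete intersection \(y_i^2=ty_i\),
\(1\le i\le m\), which has \(\tau=\mu\).
\end{remark}

\section{The semiuniversal deformation}\label{sec:versal}

Assume that \(m\ge4\). We deform \(R\) inside \(\widetilde R\) by
perturbing its generators just below the conductor.

The elements \(t^iy_U\), \(i\in\mathbb Z\), form a \(\CC\)-basis of
\(K\). Let \(\rho:K\to\CC\) be the coefficient of \(t^{-1}y_V\) in this
basis. Then
\begin{equation}\label{eq:rho}
\rho(R)=0,\qquad
R_{m-1}=\widetilde R_{m-1}\cap\ker\rho,\qquad
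R_j=\widetilde R_j\quad(j\ge m).
\end{equation}
By \eqref{eq:idempotent}, \(\rho(t^{m-1}e_F)\ne0\) for every \(F\).
Hence \((u,v)\mapsto\rho(uv)\) is a perfect pairing between
\(\widetilde R_1\) and \(\widetilde R_{m-2}\). Fix a basis
\(x_1,\ldots,x_N\) of \(R_1\), and choose
\(\sigma_1,\ldots,\sigma_N\in\widetilde R_{m-2}\) such that
\(\rho(x_i\sigma_j)\) is the Kronecker symbol.

Let \(c=(c_{ij})\) be the generic skew-symmetric matrix, and let
\(P=\CC[c]\) be the polynomial ring in its \(\binom N2\) independent
entries. Define
\[
x_i'=x_i+\sum_jc_{ij}\sigma_j,\qquad
\mathcal R=P\oplus\bigoplus_{i=1}^NPx_i'\oplus(P\otimes\mm^2)
\subseteq P\otimes\widetilde R.
\]
The sum is direct because the \(\sigma_j\) have degree \(m-2\ge2\).

\begin{lemma}\label{lem:family}
The module \(\mathcal R\) is a \(P\)-subalgebra of
\(P\otimes\widetilde R\). It is free over \(P\), and the quotient
\((P\otimes\widetilde R)/\mathcal R\) is free of rank \(\delta\).
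\end{lemma}
\begin{proof}
Recall that \(\mm^2=R_{\ge2}\) contains \(\widetilde R_{\ge m}\). Thus
\(\sigma_j\mm^2\subseteq\mm^2\), and also \(\sigma_j\sigma_l\in\mm^2\),
since \(2m-4\ge m\). Modulo \(P\otimes\mm^2\) we therefore have
\[
x_i'x_k'\equiv\sum_j(c_{kj}x_i\sigma_j+c_{ij}x_k\sigma_j).
\]
The right side has degree \(m-1\), and \(\rho\) takes on it the value
\(c_{ki}+c_{ik}=0\). By \eqref{eq:rho}, it lies in
\(P\otimes R_{m-1}\subseteq P\otimes\mm^2\). Hence \(\mathcal R\) is a
subalgebra.

The \(P\)-linear automorphism of \(P\otimes\widetilde R\) that sends
\(x_i\) to \(x_i'\), and fixes a graded complement of \(R_1\), carries
\(P\otimes R\) onto \(\mathcal R\). This proves both freeness
assertions.
\end{proof}

It remains to see that no direction in this family is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:intro-versal}]
By Lemma~\ref{lem:family}, \(\mathcal R\) is a flat deformation of \(R\).
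Each fibre is a subring of colength \(\delta\) in \(\widetilde R\). It
contains \(t^m\widetilde R\), and all its elements take the same value
at the \(r\) points \(t=0\). It thus has exactly one singular point,
with \(r\) branches. These branches are smooth, because the fibre
contains an element congruent to \(t\) modulo \(t^2\widetilde R\).

Suppose that the first-order deformation in the direction of a
skew-symmetric complex matrix \(c\) is trivial. A trivialization has the
form \(x\mapsto x+\varepsilon D(x)\), where \(D:R\to\widetilde R\) is a
derivation satisfying
\[
D(x_i)\equiv\sum_jc_{ij}\sigma_j\pmod R.
\]
The derivation \(D\) extends to \(K=R[t^{-1}]\), so it is \(h\) times
the Euler derivation for some \(h\in K\). Thus \(D(x_i)=hx_i\).
Multiplying the congruence by \(x_k\) and applying \(\rho\) gives
\[
c_{ik}=\rho(hx_ix_k).
\]
The matrix \(c\) is therefore symmetric, and hence zero.

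The Kodaira--Spencer map is thus injective, and it is bijective because
\(\tau=\binom N2\). A deformation with smooth base and bijective
Kodaira--Spencer map is semiuniversal.
\end{proof}

\begin{remark}
In particular, for \(m\ge4\) the singularity \(C_{m,q}\) can be neither
smoothed nor split into several singular points. The space \(T^1\) is
concentrated in the positive degree \(m-3\), so the curve is rigid as a
cone.
\end{remark}

\section{The plane-curve bound is false for complete intersections}
\label{sec:ci}

We now add a term of higher degree to one equation of a homogeneous
complete intersection. The Milnor number does not change, while the
Euler derivation places the new term in the Jacobian module and lowers
the Tjurina number. This is the familiar mechanism behind the sharpness
of \eqref{eq:DG}. It becomes more effective when the plane is replaced
by a cone over a curve of high genus.

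Fix \(N\ge3\) and put \(k=N-2\). Let \(Y\subset\mathbb P^{N-1}\) be a
smooth curve cut out by forms \(h_1,\ldots,h_k\) of degree \(d\), and
let \(S\) be its homogeneous coordinate ring. Put
\[
\nu=d^k,\qquad a=kd-N,
\]
and assume that \(a\ge1\). Then \(Y\) has degree \(\nu\), canonical
bundle \(\OO_Y(a)\), and genus \(g=1+a\nu/2\). Moreover,
\(S_j=H^0(Y,\OO_Y(j))\), and
\begin{equation}\label{eq:RR}
\dim S_j=\nu(j-a/2)\qquad(j>a).
\end{equation}

Let \(\Theta=\Der_\CC(S)\), let \(E\in\Theta\) be the Euler derivation,
and put \(\overline\Theta=\Theta/SE\). Since \(\Theta\) is reflexive,
it is the graded module of sections of an extension of
\(T_Y=\OO_Y(-a)\) by \(\OO_Y\), the subbundle being spanned by \(E\).
This gives injections
\begin{equation}\label{eq:theta-bar}
\overline\Theta_j\hookrightarrow H^0(Y,T_Y(j))=S_{j-a}.
\end{equation}
They are bijective for \(j>a\), because then \(H^1(Y,\OO_Y(j))=0\). The
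target is zero for \(j<a\) and one-dimensional for \(j=a\).

Choose an odd integer \(b\ge2a+3\), and set
\[
j_0=a+\frac{b+1}2,\qquad \Sigma(j)=\sum_{i\le j}\dim S_i.
\]

\begin{lemma}\label{lem:maximal-rank}
There are \(f\in S_b\), with reduced zero divisor on \(Y\), and
\(\phi\in S_{b+1}\) such that \(Q=S/(f,\phi,\Theta(f))\) satisfies
\[
\dim_\CC Q\le
\Sigma(b+j_0)-\Sigma(j_0)-\Sigma(j_0-1)-\Sigma(j_0-a)+1.
\]
\end{lemma}
\begin{proof}
Let \(H\) be the hyperplane class, and put
\(d_1=\dim S_{j_0-a}\) and \(d_2=\dim S_{j_0-1}\). Formula
\eqref{eq:RR} and the assumption \(b\ge2a+3\) give
\[
d_1+d_2=\nu b,\qquad d_1\ge g,\qquad d_2\ge2g+1.
\]
Let \(Z_1\) be a general effective divisor of degree \(d_1\). It is
reduced, and its class is general among the classes of that degree. The
system \(|bH-Z_1|\) is very ample, so it contains a reduced divisor
\(Z_2\) disjoint from \(Z_1\). The two classes
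\[
(j_0-a)H-Z_1,\qquad (j_0-1)H-Z_2\sim Z_1+(j_0-1-b)H
\]
are general of degree \(g-1\), and hence neither has a nonzero section.
Let \(f\in S_b\) have divisor \(Z_1+Z_2\). Since \(|Z_2+H|\) has no base
points, there is \(\phi\in S_{b+1}\) that vanishes on \(Z_1\) and at no
point of \(Z_2\).

For every integer \(j\), the space \(Q_{b+j}\) is the cokernel of
\[
\Psi_j:S_{j-1}\oplus\overline\Theta_j\longrightarrow S_{b+j}/fS_j,
\qquad(u,\xi)\longmapsto u\phi+\xi(f).
\]
We claim that \(\Psi_{j_0}\) is bijective. Its source and target both
have dimension \(\nu b\). If \((u,\xi)\) lies in its kernel, then
\(\xi(f)\) vanishes on \(Z_1\). The zeros of \(f\) are simple, so the
section of \(T_Y(j_0)\) given by \(\xi\) vanishes on \(Z_1\). It is
therefore zero. Then \(u\phi\) vanishes on \(Z_2\), so \(u\) vanishes on
\(Z_2\), and \(u=0\). This proves the claim.

Since \(Q\) is generated in degree one, it follows that \(Q_{b+j}=0\)
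for all \(j\ge j_0\). Multiplication by a nonzero linear form embeds
\(\ker\Psi_j\) in \(\ker\Psi_{j+1}\), by \eqref{eq:theta-bar}. Hence
\(\Psi_j\) is injective for \(j\le j_0\), and
\[
\dim_\CC Q=\sum_{j\le j_0}\bigl(\dim S_{b+j}-\dim S_j-\dim S_{j-1}
-\dim\overline\Theta_j\bigr).
\]
The assertion follows from \eqref{eq:theta-bar}.
\end{proof}

Next we pass from the graded ring \(Q\) to an actual curve. Let
\(\tau(S)\) be the Tjurina number of the surface singularity
\(\Spec S\).

\begin{lemma}\label{lem:perturbation}
The equations \(h_1=\cdots=h_k=f+\phi=0\) define a reduced complete
intersection curve \((C,0)\subset(\CC^N,0)\) with
\[
\mu=\nu b(a+b)+1,\qquad \tau\le\tau(S)+\dim_\CC Q.
\]
\end{lemma}
\begin{proof}
The initial forms \(h_1,\ldots,h_k,f\) are a regular sequence defining
\(\nu b\) reduced lines. Thus \(C\) consists of \(\nu b\) smooth
branches tangent to these lines. Let \(x\) be a general linear form, and
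let \(\Delta\) be the Jacobian determinant of
\((h_1,\ldots,h_k,f+\phi,x)\). Its initial form has degree
\(k(d-1)+b-1=a+b+1\) and vanishes on none of the lines. The
L\^e--Greuel formula \cite[Chapter~5]{Looijenga} gives
\[
\mu+(\nu b-1)=\dim_\CC\OO_C/(\Delta)=\nu b(a+b+1).
\]

Write \(f'=f+\phi\). The module \(T^1\) of \(C\) is the quotient of
\(\OO_C^{k+1}\) by the vectors \((\xi(h_1),\ldots,\xi(h_k),\xi(f'))\),
where \(\xi\) runs over the vector fields on \((\CC^N,0)\). Its quotient
by the last basis vector has dimension at most \(\tau(S)\). That basis
vector is annihilated by the ideal \(\mathfrak a=(f',\Theta(f'))\) of
the local ring of \(S\) at the vertex.

This ideal contains \(E(f')-bf'=\phi\), and hence also \(f\). For
homogeneous \(\xi\in\Theta\), it contains \(\xi(f)+\xi(\phi)\), whose
second term has the larger degree. The ideal of initial forms of
\(\mathfrak a\) therefore contains \((f,\phi,\Theta(f))\). Thus
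\(\mathfrak a\) has colength at most \(\dim_\CC Q\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-ci}]
The generating series of \(\Sigma\) is
\((1+z+\cdots+z^{d-1})^k/(1-z)^3\). After division by \(\nu\), the
coefficients of the numerator form a probability distribution on
\(\{0,\ldots,a+2\}\), with mean \(1+a/2\) and variance
\(k(d^2-1)/12\). Hence, for \(j\ge a\),
\begin{equation}\label{eq:Sigma}
\Sigma(j)=\frac\nu2\left((j+1-a/2)(j-a/2)+\frac{k(d^2-1)}{12}\right).
\end{equation}
All four arguments of \(\Sigma\) in Lemma~\ref{lem:maximal-rank} are at
least \(a\). The Tjurina number of \(S\) equals its Milnor number
\cite{Greuel80}, which is given by \cite{GreuelHamm}:
\begin{equation}\label{eq:tauS}
\tau(S)=\nu\left(1-k(d-1)+\binom{k+1}2(d-1)^2\right)-1.
\end{equation}

Fix \(0<\epsilon<1/2\). Let \(d\to\infty\), and choose odd integers
\(b\) with \(a/b\to\epsilon\). Then \(b\ge2a+3\) for large \(d\), and
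\((j_0-a/2)/b\) tends to \(u=(1+\epsilon)/2\). Dividing by \(\nu b^2\),
we obtain from the two lemmas, \eqref{eq:Sigma}, and \eqref{eq:tauS}
that \(\mu/(\nu b^2)\to1+\epsilon\) and
\begin{align*}
\limsup\frac{\tau}{\nu b^2}
&\le\frac{(1+u)^2-2u^2-(u-\epsilon)^2}2-\frac{\epsilon^2}{12k}
+\frac{(k+1)\epsilon^2}{2k}\\
&=\frac12+\frac{(1+\epsilon)^2}4+\frac{5\epsilon^2}{12k}.
\end{align*}
This is the stated bound for \(\gamma_N\). The choice \(N=3\),
\(\epsilon=1/6\) gives \(63/46\). The choice \(\epsilon=\sqrt2-1\) gives
\(\sqrt2\) in the limit \(N\to\infty\).
\end{proof}

The estimates are effective, so they also yield explicit degrees.

\begin{corollary}\label{cor:explicit}
There is a reduced complete intersection curve in \((\CC^3,0)\), defined
by equations of orders \(15\) and \(71\), with \(\mu=88396\) and
\(\tau\le65645\). It satisfies \(\mu>\frac43\tau\).
\end{corollary}
\begin{proof}
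Take \(N=3\), \(d=15\), and \(b=71\). Then \(a=12\), \(j_0=48\), and
\(\tau(S)=14^3=2744\). By Lemma~\ref{lem:maximal-rank} and
\eqref{eq:Sigma},
\[
\dim_\CC Q\le96755-13685-13055-7115+1=62901.
\]
Now apply Lemma~\ref{lem:perturbation}.
\end{proof}

\end{document}
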